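\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\brick}{brick}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Hasse}{Hasse}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lp}[1]{{}^{\perp}#1}

\begin{document}

\title[Brick-splitting and left modularity]{A direct proof that brick-splitting is equivalent to left modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G10, 06A07, 16S90}
\keywords{brick, torsion class, left modular element, brick-directed algebra, trim lattice}

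\begin{abstract}
Asai, Iyama, Mousavand and Paquette proved that a torsion class over a finite dimensional algebra is left modular exactly when every brick is torsion or torsion-free. We give a short proof from the definitions. In one direction, we take a module of minimal length on which the two sides of the modular law differ. In the other, we apply the modular law once, to the left perpendicular classes of a brick and of its proper submodules. No structure theory of the lattice of torsion classes is used. The same two lemmas yield their characterization by brick labels, as well as their theorems relating brick-directed algebras to maximal chains and to left modular, extremal and trim lattices.
\end{abstract}

\maketitle

\tableofcontents

\section{Summary and Main Results}\label{Sec: Summary}

This section states the results to be proved and compares the argument with earlier ones. Throughout, $A$ is a finite dimensional algebra over an arbitrary field, and $\tors A$ is the lattice of torsion classes in $\modu A$. The remaining terminology is collected in Section \ref{Sec: Preliminaries}.

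\subsection{Brick-splitting torsion pairs}
Following Asai, Iyama, Mousavand and Paquette \cite{AI+1}, we call a torsion class $\T$, or the torsion pair $(\T,\T^\perp)$, \emph{brick-splitting} when $\brick A\subseteq\T\cup\T^\perp$. Our purpose is to give a simpler proof of their main theorem, \cite[Theorem 1.1]{AI+1}.

\begin{theorem}[Prop. \ref{Prop: labels} \& Prop. \ref{Prop: left modular}]\label{Thm: main}
For any $\T\in\tors A$, the following are equivalent:
\begin{enumerate}
\item $\T$ is brick-splitting;
\item Each brick labels an arrow of $\Hasse[0,\T]$ or of $\Hasse[\T,\modu A]$;
\item $\T$ is left modular in $\tors A$, that is,
\[
(\V\vee\T)\cap\U=\V\vee(\T\cap\U)\quad\text{for all $\V\subseteq\U$ in $\tors A$.}\tag{$*$}
\]
\end{enumerate}
\end{theorem}

The substance lies in $(1)\Leftrightarrow(3)$, and the original proof \cite[Prop. 3.4]{AI+1} passes through cover relations in both directions. For $(1)\Rightarrow(3)$, it combines the weak atomicity of $\tors A$ \cite{DI+} with an argument from \cite{TW} to reduce $(*)$ to covers, and then uses the brick labeling. For $(3)\Rightarrow(1)$, it uses that a brick generates a completely join-irreducible torsion class and is a minimal extending module for the lower cover (see \cite{BCZ}). The same authors later proved a version for all weakly atomic completely semidistributive lattices \cite[Theorem 1.3]{AI+2}. To recover Theorem \ref{Thm: main} from it, one must know that $\tors A$ is such a lattice, and must describe its completely join-irreducible elements and its $\kappa$-map by bricks.

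Our proof of $(1)\Leftrightarrow(3)$ needs none of these inputs, and involves no cover relations, irreducible elements or filtrations. If $(*)$ fails, then a module of minimal length lying in the left side but not in the right side is a brick outside $\T\cup\T^\perp$. Conversely, if $B$ is a brick outside $\T\cup\T^\perp$, then $(*)$ fails for
\[
\V=\lp{B},\qquad \U=\lp{\{\text{proper submodules of }B\}}.
\]
The complete argument consists of Lemmas \ref{Lem: minimal} and \ref{Lem: test pair} and Proposition \ref{Prop: left modular}. Condition (2) refers to covers, and what it requires is deduced from the same two lemmas.

\subsection{Brick-directed algebras and left modular lattices}
The algebra $A$ is \emph{brick-directed} \cite{AI+1} if there is no cycle $B_0\to B_1\to\cdots\to B_m\simeq B_0$, with $m\geq1$, of non-zero non-invertible maps between bricks. We also prove \cite[Theorems 1.4 and 1.7]{AI+1}, which read as follows.

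\begin{theorem}[Section \ref{Sec: Brick-directed}]\label{Thm: chain}
The algebra $A$ is brick-directed if and only if some maximal chain of $\tors A$ consists of brick-splitting torsion classes.
\end{theorem}

\begin{theorem}[Section \ref{Sec: Trim}]\label{Thm: trim}
If $\brick A$ is finite, then the following are equivalent:
\begin{enumerate}
\item $A$ is brick-directed;
\item $\tors A$ is left modular;
\item $\tors A$ is extremal;
\item $\tors A$ is trim.
\end{enumerate}
When they hold, the spine of $\tors A$ is the set of brick-splitting torsion classes, and this set is a distributive sublattice.
\end{theorem}

The equivalence of the last three conditions holds in every finite semidistributive lattice \cite{TW,Mu}; for later developments, see \cite{Se,AI+2}. The proof of Theorem \ref{Thm: trim} in \cite{AI+1} quotes Demonet's theorem on chains of bricks \cite[Appendix]{KD} and results on spines from \cite{Th1,TW}. Here a count of bricks along a chain replaces them. The only external theorem we use is Szpilrajn's: every partial order extends to a total order \cite{Sz}. It plays no role in Theorem \ref{Thm: main}.

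\begin{remark}
The auxiliary facts below are essentially known, and all are proved here so that the full length of the argument is visible. Lemma \ref{Lem: minimal} is a variant of \cite[Lemma 3.8]{DI+}. It is the module form of well-separatedness \cite{RST}, a property that is already used to study left modularity in \cite[Section 3]{AI+2}. The class $\U$ displayed above, described as the modules whose non-zero maps to $B$ are surjective, occurs in Enomoto's proof of \cite[Lemma 2.14]{En}, a statement going back to \cite{DIJ,As}. The extension argument in Lemma \ref{Lem: test pair}(2) is close to a step in \cite[Prop. 3.4]{AI+1}. Lemmas \ref{Lem: covers} and \ref{Lem: count} come from \cite{BCZ,DI+}, and our treatment of them is close to \cite{Th2}. Successor-closed sets and total orders of bricks are taken from \cite[Prop. 3.5 and Theorem 4.1]{AI+1}; for the distributivity in Lemma \ref{Lem: down-sets}, see \cite[Theorem 1.3]{AI+2}. The simplification consists in testing $(*)$ on the pair displayed above, and in applying Lemma \ref{Lem: minimal} directly to the two sides of $(*)$.
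\end{remark}

\medskip
\noindent\textbf{Notations and Setting.}
Modules are finitely generated left $A$-modules, and subcategories are full and closed under isomorphisms. A \emph{brick} is a non-zero module whose non-zero endomorphisms are invertible, and $\brick A$ is the set of bricks up to isomorphism. Since only finiteness of length is used, all proofs remain valid in an essentially small abelian length category.

\section{Preliminaries and Background}\label{Sec: Preliminaries}

\subsection{Lattice theory}
In a lattice, $y\lessdot z$ means that $y<z$ with no element strictly between them. These \emph{covers} are the arrows of the Hasse quiver. For $y\leq z$ and any $x$, one has $y\vee(x\wedge z)\leq(y\vee x)\wedge z$, and $x$ is \emph{left modular} if equality holds for all $y\leq z$. A chain with $r+1$ elements has \emph{length} $r$.

A finite lattice is \emph{left modular} if some maximal chain consists of left modular elements. It is \emph{extremal} if the greatest length of a chain, the number of join-irreducibles and the number of meet-irreducibles all agree, and \emph{trim} if it has both properties. Its \emph{spine} is the union of the chains of greatest length. In a finite lattice, an element is join-irreducible when it has exactly one lower cover, or equivalently, when it is not a (possibly empty) join of smaller elements. Meet-irreducibility is the dual notion.

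\subsection{Torsion theories}
A \emph{torsion class} is a subcategory of $\modu A$ which contains $0$ and is closed under quotients and extensions. Intersections of torsion classes are torsion classes, so $\tors A$ is a complete lattice, and each module $M$ lies in a smallest torsion class $\T(M)$. For a module or a class of modules $\mathcal{C}$, put
\[
\lp{\mathcal{C}}:=\{M\mid\Hom_A(M,\mathcal{C})=0\},\qquad
\mathcal{C}^\perp:=\{M\mid\Hom_A(\mathcal{C},M)=0\}.
\]
The \emph{torsion pairs} are the pairs $(\T,\T^\perp)$ with $\T\in\tors A$. By left exactness of $\Hom$, every $\lp{\mathcal{C}}$ is a torsion class. As $M\in\T^\perp$ means $\T\subseteq\lp{M}$, it follows that
\begin{equation}\label{Eq: perp}
\Big(\bigvee\nolimits_i\T_i\Big)^\perp=\bigcap\nolimits_i\T_i^\perp .
\end{equation}

Our first lemma produces a brick from two torsion classes.

\begin{lemma}\label{Lem: minimal}
If $\U,\V\in\tors A$ and $\U\not\subseteq\V$, then $\U\cap\V^\perp$ contains a brick.
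\end{lemma}

\begin{proof}
Choose $B\in\U\setminus\V$ of minimal length. For each non-zero submodule $I\subseteq B$, minimality gives $B/I\in\V$, and hence $I\notin\V$. So every map to $B$ whose image lies in $\V$ is zero. This applies to maps from modules in $\V$, whence $B\in\V^\perp$. It also applies to non-injective endomorphisms of $B$, whose images have the form $B/I$ with $I\neq0$. Since injective endomorphisms of $B$ are invertible, $B$ is a brick.
\end{proof}

The second lemma goes from a brick $B$ to two torsion classes, namely $\lp{B}$ and
\[
\E(B):=\lp{\{\text{proper submodules of }B\}}.
\]
A module $M$ lies in $\E(B)$ exactly when every non-zero map $M\to B$ is surjective. In particular, $\lp{B}\subseteq\E(B)$ and $B\in\E(B)\setminus\lp{B}$.

\begin{lemma}\label{Lem: test pair}
Let $B$ be a brick and $\T\in\tors A$.
\begin{enumerate}
\item If $B\notin\T$, then $\T\cap\E(B)\subseteq\lp{B}$.
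\item If $B\notin\T^\perp$, then $B\in\lp{B}\vee\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero map to $B$ from a module in $\T\cap\E(B)$ would be surjective, forcing $B\in\T$.

(2) Some module in $\T$ has a map to $B$ with image $I\neq0$, and $I\in\T$. Any composite $B\twoheadrightarrow B/I\to B$ is non-injective, hence zero, so $B/I\in\lp{B}$. Thus both $I$ and $B/I$ lie in $\lp{B}\vee\T$, and so does $B$.
\end{proof}

\subsection{Lattice of torsion classes}
This subsection is not needed for the equivalence of brick-splitting and left modularity. Write $\brick\T:=\T\cap\brick A$. By Lemma \ref{Lem: minimal}, torsion classes satisfy
\begin{equation}\label{Eq: embedding}
\U\subseteq\V\iff\brick\U\subseteq\brick\V.
\end{equation}
The next lemma defines the brick labeling and gives the two covers we shall use.

\begin{lemma}\label{Lem: covers}
The following hold in $\tors A$.
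\begin{enumerate}
\item For each cover $\V\lessdot\U$, there is exactly one brick in $\U\cap\V^\perp$, called the \emph{label} of the cover.
\item For a brick $B$, the largest torsion class strictly below $\T(B)$ is $\T(B)\cap\lp{B}$, and the smallest one strictly above $\lp{B}$ is $\lp{B}\vee\T(B)$. Both resulting covers have label $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{Lem: minimal} gives existence. Let $B,C$ be bricks in $\U\cap\V^\perp$. We have
\[
\V\subseteq\U\cap\lp{B}\subsetneq\U\cap\E(B)\subseteq\U,
\]
so the outer inclusions are equalities. As $C\in\U\setminus\V$, we get $C\in\E(B)\setminus\lp{B}$, so $C$ surjects onto $B$. By symmetry $B$ surjects onto $C$, and therefore $B\simeq C$.

(2) If $\W\subsetneq\T(B)$, then $B\notin\W$ and $\W\subseteq\T(B)\subseteq\E(B)$, so $\W\subseteq\lp{B}$ by Lemma \ref{Lem: test pair}(1). If $\W\supsetneq\lp{B}$, then $B\notin\W^\perp$, so $B\in\W$ by Lemma \ref{Lem: test pair}(2). Finally, in both pairs the upper class contains $B$ and the lower class is contained in $\lp{B}$. Hence both inclusions are strict, and their label is $B$.
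\end{proof}

\section{Brick-splitting torsion pairs}\label{Sec: Brick-splitting}

Theorem \ref{Thm: main} is the combination of the next two propositions, which are independent of each other.

\begin{proposition}\label{Prop: labels}
A torsion class $\T$ is brick-splitting if and only if each brick labels a cover in $[0,\T]$ or in $[\T,\modu A]$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem: covers}(2), a brick $B\in\T$ labels the cover $\T(B)\cap\lp{B}\lessdot\T(B)$ in $[0,\T]$, and a brick $B\in\T^\perp$ labels the cover $\lp{B}\lessdot\lp{B}\vee\T(B)$ in $[\T,\modu A]$. Conversely, the label of $\V\lessdot\U$ lies in $\T$ if $\U\subseteq\T$, and in $\T^\perp$ if $\T\subseteq\V$.
\end{proof}

\begin{proposition}\label{Prop: left modular}
A torsion class $\T$ is brick-splitting if and only if it is left modular in $\tors A$.
\end{proposition}

\begin{proof}
Suppose that a brick $B$ lies in neither $\T$ nor $\T^\perp$. By Lemma \ref{Lem: test pair},
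\[
B\in(\lp{B}\vee\T)\cap\E(B),\qquad\text{whereas}\qquad B\notin\lp{B}=\lp{B}\vee(\T\cap\E(B)).
\]
Since $\lp{B}\subseteq\E(B)$, the class $\T$ is not left modular.

Conversely, suppose that $(*)$ fails for some $\V\subseteq\U$. Its right side is contained in its left side, so Lemma \ref{Lem: minimal} gives a brick $B$ with
\[
B\in(\V\vee\T)\cap\U\qquad\text{and}\qquad\V\vee(\T\cap\U)\subseteq\lp{B}.
\]
If $B\in\T$, then $B\in\T\cap\U\subseteq\lp{B}$. If $B\in\T^\perp$, then $\lp{B}$ contains both $\V$ and $\T$, so $B\in\V\vee\T\subseteq\lp{B}$. Both cases are impossible, because $B\notin\lp{B}$. Hence $\T$ is not brick-splitting.
\end{proof}

\begin{example}
Let $A$ be the path algebra of $1\to2$, and let $B$ be the brick of length two, with top $S_1$ and socle $S_2$. For $\T=\add S_2$, we have $B\notin\T\cup\T^\perp$. Here $\lp{B}=\add S_1$ and $\E(B)=\lp{S_2}=\add(S_1\oplus B)$. These two classes form the long side of the pentagon $\tors A$, and $\T$ is its short side.
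\end{example}

\section{Brick-directed algebras}\label{Sec: Brick-directed}

For $B,C\in\brick A$, write $C\preceq B$ if there is a sequence $B\to\cdots\to C$ of non-zero maps between bricks. This is a preorder. A non-zero map between bricks is invertible precisely when its source and target are isomorphic. Consequently, $A$ is brick-directed if and only if $\preceq$ is antisymmetric. The down-sets of $\preceq$ are the successor-closed sets of the brick quiver of \cite{AI+1}.

\begin{lemma}\label{Lem: down-sets}
The brick-splitting torsion classes form a sublattice of $\tors A$, which $\T\mapsto\brick\T$ maps isomorphically onto the lattice of down-sets of $\preceq$. In particular, this sublattice is distributive.
\end{lemma}

\begin{proof}
Let $\T$ and $\U$ be brick-splitting. A brick outside $\T\cap\U$ lies in $\T^\perp$ or $\U^\perp$, hence in $(\T\cap\U)^\perp$. A brick outside $\T\vee\U$ lies in both, hence in $(\T\vee\U)^\perp$ by \eqref{Eq: perp}. So we have a sublattice.

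A brick receiving a non-zero map from a module in $\T$ is not in $\T^\perp$, so it is in $\T$. Thus $\brick\T$ is a down-set. Conversely, let $S$ be a down-set and put $\W:=\lp{(\brick A\setminus S)}$. Then $S\subseteq\W$, and all other bricks lie in $\W^\perp$. Hence $\W$ is brick-splitting and $\brick\W=S$. By \eqref{Eq: embedding}, the map is an isomorphism of posets, and so of lattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: chain}]
Suppose that $A$ is brick-directed, and extend $\preceq$ to a total order $\leq$. The down-sets of $\leq$ form a maximal chain of subsets of $\brick A$. Indeed, any other subset contains some $B$ and omits some $C<B$, so it is incomparable with $\{X\mid X\leq C\}$. By Lemma \ref{Lem: down-sets}, these down-sets correspond to a chain of brick-splitting torsion classes, which is maximal in $\tors A$ by \eqref{Eq: embedding}.

Conversely, take a maximal chain in $\tors A$ whose members are brick-splitting, and suppose that $B\preceq C\preceq B$. By Lemma \ref{Lem: down-sets}, each member contains both of $B,C$ or neither. Let $\U$ be the intersection of the members of the first kind, and $\V$ the join of those of the second kind. Then $\V\subseteq\U$, and $B,C\in\U\cap\V^\perp$ by \eqref{Eq: perp}. In particular, $\V\neq\U$. Any $\W\in[\V,\U]$ is comparable with all members of the chain, so it is itself a member. According to its kind, $\W=\U$ or $\W=\V$. Thus $\V\lessdot\U$, and Lemma \ref{Lem: covers}(1) gives $B\simeq C$. Hence $\preceq$ is antisymmetric.
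\end{proof}

\section{Left modular lattices of torsion classes}\label{Sec: Trim}

From now on, $N:=|{\brick A}|$ is finite. By \eqref{Eq: embedding}, the lattice $\tors A$ is finite and its chains have length at most $N$. We first express extremality in terms of $N$.

\begin{lemma}\label{Lem: count}
The lattice $\tors A$ has exactly $N$ join-irreducibles and $N$ meet-irreducibles. Hence it is extremal if and only if it has a chain of length $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem: covers}, for each brick $B$ the class $\T(B)$ has a unique lower cover, the class $\lp{B}$ has a unique upper cover, and each of these covers determines $B$ as its label. This gives $N$ irreducibles of each type. There are no others, because every torsion class $\W$ satisfies
\[
\bigvee_{B\in\brick\W}\T(B)\;=\;\W\;=\bigcap_{B\in\W^\perp\cap\brick A}\lp{B}.
\]
Indeed, both inclusions from left to right are clear, and if either were strict, Lemma \ref{Lem: minimal} would give a brick $B$ with $B\in\lp{B}$.
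\end{proof}

The next statement settles extremality and the spine at the same time.

\begin{proposition}\label{Prop: spine}
A torsion class $\T$ lies on a chain of length $N$ if and only if $A$ is brick-directed and $\T$ is brick-splitting.
\end{proposition}

\begin{proof}
Given $\T_0\subsetneq\cdots\subsetneq\T_N$, use Lemma \ref{Lem: minimal} to choose bricks $B_j\in\T_j\cap\T_{j-1}^\perp$ for $1\leq j\leq N$. Then $B_j\in\T_i$ for $j\leq i$, and $B_j\in\T_i^\perp$ for $j>i$. So the $B_j$ are pairwise non-isomorphic and exhaust $\brick A$, and every $\T_i$ is brick-splitting. The chain is maximal, so $A$ is brick-directed by Theorem \ref{Thm: chain}.

Conversely, let $A$ be brick-directed and $\T$ brick-splitting. List the down-set $\brick\T$ first and its complement afterwards, each in an order extending $\preceq$. The $N+1$ initial segments of this list are down-sets of $\preceq$. By Lemma \ref{Lem: down-sets}, they give a chain of length $N$ through $\T$.
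\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: trim}]
Theorems \ref{Thm: main} and \ref{Thm: chain} give $(1)\Leftrightarrow(2)$. Since the zero torsion class is brick-splitting, Lemma \ref{Lem: count} and Proposition \ref{Prop: spine} give $(1)\Leftrightarrow(3)$. Condition (4) is the conjunction of (2) and (3). When these hold, Proposition \ref{Prop: spine} identifies the spine with the set of brick-splitting torsion classes, which is a distributive sublattice by Lemma \ref{Lem: down-sets}.
\end{proof}

\end{document}
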